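# A universal binding law for repulsive bosons around an impurity in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in the plane which repel each other and are attracted by one impurity, all forces having finite range. If the range of the repulsion is small enough, the system is bound for every $N$, and removing one boson costs the energy $\exp(-(4+o(1))\sqrt N\,)$. The constant $4$ depends neither on the potentials nor on the mass of the impurity.

## 1. Introduction

Consider $N$ bosons at positions $x_1,\dots,x_N\in\mathbb R^2$ and a single impurity at $z\in\mathbb R^2$. They are described by
$$
H_N=-\kappa\Delta_z+\sum_{j=1}^N\big(-\Delta_j+V(x_j-z)\big)+\sum_{i<j}v_a(x_i-x_j)\tag{1.1}
$$
on $L^2(\mathbb R^2)\otimes\bigotimes_s^NL^2(\mathbb R^2)$. Here $\kappa\ge0$ is the boson mass divided by the impurity mass, so $\kappa=0$ corresponds to a fixed well.

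**Assumption 1.1.** The potential $V\le0$ is bounded, supported in the unit disc, and not zero almost everywhere. The interaction is $v_a(x)=a^{-2}v(x/a)$, where $v:\mathbb R^2\to[0,\infty]$ is radial and measurable, vanishes for $|x|>R$, and has scattering length $1$.

Thus $v_a$ has scattering length $a$, see Section 3. We define the *ground state energy* and the *separation energy* by
$$
E(N)=\inf\operatorname{Spec}H_N,\qquad I_N=E(N-1)-E(N).
$$
We have $I_N\ge0$, since a boson can be placed far away. If $I_N>0$, the HVZ theorem provides a normalized ground state $\psi_N$ in the relative coordinates $x_j-z$.

**Theorem 1.2.** *There is $a_0=a_0(V,v,\kappa)>0$ such that for each $0<a\le a_0$ we have $I_N>0$ for all $N\ge1$, and*
$$
\lim_{N\to\infty}\frac{\ln I_N}{\sqrt N}=-4.\tag{1.2}
$$

The density far from the impurity is universal as well.

**Theorem 1.3.** *Fix $a\le a_0$ and $\varepsilon>0$. Let $r_N\to\infty$ with $r_N\le e^{(2-\varepsilon)\sqrt N}$. For every $\varphi\in C_c(\mathbb R^2\setminus\{0\})$,*
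$$
\frac{4\pi}{\ln r_N}\sum_{j=1}^N\varphi\Big(\frac{x_j-z}{r_N}\Big)\longrightarrow\int\frac{\varphi(x)}{|x|^2}\,dx
$$
*in mean with respect to $|\psi_N|^2$.*

**Remark 1.4.** Both theorems apply to hard discs of diameter $a$. The value of $a$ stays fixed as $N\to\infty$. Theorem 1.3 says that the density at distance $r$ is $\ln r/(4\pi r^2)$, so a disc of radius $r$ holds about $\frac14\ln^2r$ bosons. The cloud ends at $r\approx I_N^{-1/2}$, which explains (1.2). Our $a_0$ comes from compactness arguments and is not explicit. We make no claim for $a>a_0$.

**Remark 1.5 (Singular interactions).** As in [1], $H_N$ is defined through its quadratic form $Q_N$, on the square integrable functions for which every term of the form is finite. The proofs use only this form.

An atom binds finitely many electrons, even if they are treated as bosons [11]. For short-range forces the corresponding question was studied in mean-field theory by Kolomeisky, Straley and Kalas [9]. Chen, Prokof'ev and Svistunov [2] predicted that a fixed well can bind infinitely many repulsive bosons, and called this *trapping collapse*. In the plane they obtained the profile of Theorem 1.3 from a Gross–Pitaevskii equation with scale-dependent coupling, and supported the prediction by simulations of up to five particles.

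For a mobile impurity, clusters with up to three bosons were computed in [6]. There they are found to unbind when the repulsion is strong enough. The related Bose polaron was simulated in [17]. We know of no published proof of trapping collapse or of (1.2), for either a fixed or a mobile impurity. An analogous universal law for mutually *attracting* planar bosons, predicted in [7], was recently proved by Frank and Seiringer [5].

The known energy asymptotics of dilute planar gases [14, 15] cannot decide whether $I_N>0$. For fixed $a$ their errors do not tend to zero with $N$, whereas $I_N$ does. We argue one length scale at a time instead. If $I_{N+1}\ll r^{-2}$, then adding one boson and removing one boson give two opposite differential inequalities for the density at scale $r$. Together they yield $\Delta u=u^3$. An induction over scales excludes $u=0$, and the recoil of the impurity is controlled by the many bosons close to it.

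**Notation.** A *state* is a normalized, non-negative function $\Psi$ in the form domain which is symmetric in the $x_j$. We write $\langle\cdot\rangle$ and $\mathbb P$ for expectation and probability with respect to $\Psi^2$. A state is *supported* in a set if it vanishes almost everywhere outside it. We put
$$
K(\Phi)=Q_N(\Phi)-E(N)\|\Phi\|^2,\qquad \Gamma(F)=\kappa|\nabla_zF|^2+\sum_j|\nabla_jF|^2,
$$
$$
\mathcal N(s,t)=\#\{j:s\le|x_j-z|<t\},\qquad g_r=\frac{4\pi}{\ln(r/a)},
$$
and abbreviate $K=K(\Psi)$. The disc of radius $s$ about the origin is $B_s$. We always take $a$ small, depending on $V,v,\kappa$. Constants $c,C$ may depend on $V,v,\kappa$ and on fixed auxiliary functions and parameters, but not on $N$, $a$, the state or the length scale.

**Organization of the paper.** Section 2 derives the main theorems from a statement about states of low energy, Theorem 2.1. Sections 3 and 4 contain preliminary estimates. The limiting equation is derived in Section 5, and the impurity is localized in Section 6. Section 7 contains the induction and the proof of Theorem 2.1. The appendix treats the equation $\Delta u=u^3$.

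## 2. Reduction to a density estimate

**Theorem 2.1.** *There is $a_0>0$ with the following property. Fix $a\le a_0$. Let $\Psi_n$ be states with $N_n$ bosons, and suppose that*
$$
r_n\to\infty,\qquad r_n^2\big(K(\Psi_n)+I_{N_n+1}\big)\to0.
$$
*Then, for every $\varphi\in C_c(\mathbb R^2\setminus\{0\})$,*
$$
\Big\langle\Big|g_{r_n}\sum_j\varphi\Big(\frac{x_j-z}{r_n}\Big)-\int\frac{\varphi(x)}{|x|^2}dx\Big|\Big\rangle\to0.\tag{2.1}
$$

We also need a rough upper bound, which is proved in Section 4.

**Lemma 2.2 (A priori bound).** *For every state and every $r\ge1$,*
$$
\langle\mathcal N(r,2r)\rangle+r^2\sum_j\int_{\{r\le|x_j-z|<2r\}}|\nabla_j\Psi|^2\le C\big(g_r^{-1}+r^2K\big).
$$
*For $r=1$ the annulus may be replaced by the disc $|x_j-z|<2$.*

*Proof of Theorem 1.2.* By Theorem 2.1, for each $\varepsilon>0$ there is $\sigma>0$ such that
$$
\big|g_r\langle\mathcal N(r,2r)\rangle-2\pi\ln2\big|\le\varepsilon\qquad\text{if } r\ge\sigma^{-1}\text{ and } r^2(K+I_{N+1})\le\sigma .
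$$
We sum over dyadic annuli, and use Lemma 2.2 for the boundedly many annuli at either end. This gives, uniformly as $r\to\infty$,
$$
\langle\mathcal N(0,2r)\rangle=\big(\tfrac14+o(1)\big)\ln^2r\qquad\text{if } r^2(K+I_{N+1})\le2.\tag{2.2}
$$
Since $K$ can be taken arbitrarily small, $r^2I_{N+1}\le1$ implies $N\ge(\frac14-o(1))\ln^2r$. Hence $I_{N+1}>0$ for all $N\geq 0$, and $\ln I_{N+1}\ge-(4+o(1))\sqrt N$.

For the upper bound let $r=\max\{1,I_N^{-1/2}\}$. Take $0\le\eta\le1$ with $\eta=0$ on $B_r$, $\eta=1$ outside $B_{2r}$, and $|\nabla\eta|\le1/r$. Put $F_j=\eta(x_j-z)$. On the support of $F_j$ all terms of $Q_N$ involving $x_j$ are non-negative, so $K(F_j\Psi)\ge I_N\|F_j\Psi\|^2$. Lemma 4.1 below gives
$$
I_N\langle\mathcal N(2r,\infty)\rangle\le2NK+Cr^{-2}\langle\mathcal N(r,2r)\rangle .
$$
For sufficiently small $K$ it follows that $N\le\langle\mathcal N(0,2r)\rangle+C/g_r$.

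Lemma 2.2 now gives $N\le C\ln^2(r/a)$, and therefore $I_N\to0$. If $I_{N+1}\le I_N$, we can use (2.2) and get $\ln I_N\le-(4-o(1))\sqrt N$. For general $N$, apply this to an index $N'\ge N$ at which $\max_{n\ge N}I_n$ is attained. ∎

*Proof of Theorem 1.3.* By (1.2), $r_N^2I_{N+1}\to0$. For normalized $\chi\geq 0$, the state $|\psi_N|\,\chi(z)$ has $K=\kappa\|\nabla\chi\|^2$, which can be made arbitrarily small. Apply Theorem 2.1. ∎

## 3. The scattering length

For $b>Ra$ the scattering length is characterized by
$$
\min\Big\{\int_{B_b}|\nabla f|^2+\tfrac12v_af^2\ :\ f=1\text{ on }\partial B_b\Big\}=\frac{2\pi}{\ln(b/a)}.\tag{3.1}
$$
The minimizer is radial and takes values in $[0,1]$, see [13, Appendix C].

Let $U_b$ be the uniform probability density on $\{b/2<|x|<b\}$. For $2Ra<b\le1$ and real $G\in H^1(B_b)$ we have Dyson's lemma [4, 15],
$$
\int_{B_b}|\nabla G|^2+\tfrac12v_aG^2\ge\frac{g_1}2\int U_bG^2.\tag{3.2}
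$$
It follows by applying (3.1) on each ray, up to each radius in $(b/2,b)$, and averaging.

We use one further result, due to Lieb and Yngvason [15]. The thermodynamic ground state energy per particle of the planar Bose gas with interaction $v_a$ and density $\rho$ is $4\pi\rho\,|\ln(\rho a^2)|^{-1}(1+o(1))$ as $\rho a^2\to0$.

**Lemma 3.1.** *Let $\lambda\geq1$, and let $g_r$ be small depending on $\lambda$. Without the impurity, the Dirichlet ground state energy of $n$ bosons in a square of side $8r$ is at least $\lambda r^{-2}(n-C\lambda/g_r)$.*

*Proof.* By scaling let $r=1$, and call the energy $E^D(n)$. Let $m=\lceil 405\lambda/g_1\rceil$. Copies of the square arranged with period $9$ do not interact. Hence $E^D(m)/m$ is at least the thermodynamic energy per particle at density $m/81$, which tends to $5\lambda/2$. For $n\ge m$, split the particles into groups of size $m$ and drop the remaining terms. This gives $E^D(n)\ge\lfloor n/m\rfloor E^D(m)\ge\lambda n$. Thus $E^D(n)\ge\lambda(n-m)$ for all $n$. ∎

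## 4. Localization and a priori bounds

### 4.1 Two general inequalities

In this subsection a sum over $\alpha$ may also be an integral. For $\Phi_\alpha\ge0$ and $\Theta=(\sum_\alpha\Phi_\alpha^2)^{1/2}$, completing the square gives
$$
\sum_\alpha Q_N(\Phi_\alpha)\ge Q_N(\Theta)+\sum_{\alpha,j}\Big\|\nabla_j\Phi_\alpha-\Phi_\alpha\frac{\nabla_j\Theta}{\Theta}\Big\|^2.\tag{4.1}
$$
This is the convexity inequality for gradients [12, Theorem 7.8] with its remainder. Applied to the permutations of $|\Phi|$, it shows that $K(\Phi)\ge0$ also for non-symmetric $\Phi$.

For real Lipschitz functions with $\sum F_\alpha^2=1$ on the support of $\Psi$ we have the IMS formula
$$
\sum_\alpha K(F_\alpha\Psi)=K+\sum_\alpha\langle\Gamma(F_\alpha)\rangle.\tag{4.2}
$$

**Lemma 4.1.** *If $\sum F_\alpha^2\le A$ on the support of $\Psi$ and $0<\varepsilon<1$, then*
$$
\sum_\alpha K(F_\alpha\Psi)\le\frac A\varepsilon K+\frac1{1-\varepsilon}\sum_\alpha\langle\Gamma(F_\alpha)\rangle .
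$$

*Proof.* Apply (4.2) to the functions $(\varepsilon/A)^{1/2}F_\alpha$ together with $G=(1-\frac\varepsilon A\sum F_\alpha^2)^{1/2}$. Use $K(G\Psi)\ge0$ and $\Gamma(G)\le\frac{\varepsilon^2}{A(1-\varepsilon)}\sum\Gamma(F_\alpha)$. ∎

### 4.2 Particle numbers

*Proof of Lemma 2.2.* Let $A_0=B_2$ and $A_k=\{2^k\le|x|<2^{k+1}\}$ for $k\ge1$. Put
$$
n_k=\langle\#\{j:x_j-z\in A_k\}\rangle,\qquad t_k=\sum_j\int_{\{x_j-z\in A_k\}}|\nabla_j\Psi|^2,
$$
and $\bar n_k=n_{k-1}+n_k+n_{k+1}$, with $n_{-1}=0$. Choose $\eta^2+\chi^2=1$ with gradients $O(2^{-k})$, such that $\eta=1$ on $A_k$ and $\eta$ is supported in $A_k$ and its neighbours. As in geometric localization [10], for $\mathcal J\subset\{1,\dots,N\}$ let
$$
\Psi_{\mathcal J}=\Psi\prod_{j\in\mathcal J}\eta(x_j-z)\prod_{j\notin\mathcal J}\chi(x_j-z).
$$
By (4.2), $\sum_{\mathcal J}K(\Psi_{\mathcal J})\le K+C4^{-k}\bar n_k$. The mixed terms in the $z$-derivative cancel because $\eta\nabla\eta+\chi\nabla\chi=0$.

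In $\Psi_{\mathcal J}$, the impurity and the bosons outside $\mathcal J$ have energy at least $E(N-|\mathcal J|)\ge E(N)$. For the bosons in $\mathcal J$ we keep half of the kinetic energy. We apply Lemma 3.1, at fixed $z$, to the other half and their mutual interaction. On the support of $\eta$ we have $V\ge-C4^{-k}$. Summing over $\mathcal J$ yields
$$
\tfrac12 4^kt_k+\lambda n_k\le C_0\bar n_k+C_\lambda w_k,\qquad w_k=g_{2^k}^{-1}+4^kK,\tag{4.3}
$$
with $C_0\geq 1$ independent of $\lambda$. Since $w_{k\pm1}\le4w_k$, the finite number $M=\sup_kn_k/w_k$ satisfies $\lambda M\le9C_0M+C_\lambda$. The choice $\lambda=10C_0$ bounds $M$, and then (4.3) bounds $t_k$. ∎

The next lemma converts bounds on expectations into bounds on probabilities.

**Lemma 4.2.** *Let $\chi\in C_c^\infty(\mathbb R^2)$ be real and constant near the origin. Let $r\ge1$ and $S=g_r\sum_j\chi^2((x_j-z)/r)$. If $f:\mathbb R\to[0,1]$ is Lipschitz and constant near $+\infty$, then*
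$$
r^2K(f(S)\Psi)\le C(1+r^2K).\tag{4.4}
$$
*Fix $s,t>0$ and a sign. If $\pm\langle S-s\rangle\le\varepsilon r^2K$ for all $N$-boson states, then all such states satisfy*
$$
\mathbb P\big(\pm(S-s)\ge t\big)\le C\varepsilon(1+r^2K),
$$
*with $C$ independent of $\varepsilon$.*

*Proof.* By Cauchy–Schwarz,
$$
r^2\Gamma(S)\le CS\Big(g_r+g_r\sum_j|\nabla\chi|^2((x_j-z)/r)\Big).
$$
Since $S$ is bounded where $f'(S)\neq0$, Lemmas 2.2 and 4.1 give (4.4). Now take $f=0$ where $\pm(S-s)\le t/2$ and $f=1$ where $\pm(S-s)\ge t$. The hypothesis gives $\frac t2\|f(S)\Psi\|^2\le\varepsilon r^2K(f(S)\Psi)$, and we use (4.4). ∎

### 4.3 Adding a boson

Let $g=g_1$. Let $f$ be the minimizer in (3.1) for $b=g$, extended by $1$. Given $0\le\eta\in C_c^\infty(\mathbb R^2)$ with $\int\eta^2=1$, we use Dyson's nearest neighbour factor [4] and set
$$
J(y)=\min_jf(y-x_j),\qquad Z=\int\eta^2J^2,\qquad p(y;x_1,\dots,x_N)=Z^{-1/2}\eta(y)J(y).
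$$
For $N=0$ we take $J=1$.

**Lemma 4.3.** *Suppose that, on the support of $\Psi$, at most $A/g$ bosons lie within distance $g$ of $\operatorname{supp}\eta$. For small $g$ we have, on this support,*
$$
\int(p-\eta)^2dy\le Cg,\qquad\int|\nabla_jp|^2dy\le Cg\quad\text{for each }j,\tag{4.5}
$$
*and*
$$
Q_{N+1}(p\Psi)\le Q_N(\Psi)+\int|\nabla\eta|^2+\Big\langle g\sum_j\eta^2(x_j)+\int V(y-z)p^2dy\Big\rangle+C\sqrt g .\tag{4.6}
$$
*The constants do not depend on $V$. The same holds for $\eta(\cdot-z)$ in place of $\eta$, if $\int|\nabla\eta|^2$ is multiplied by $1+\kappa$.*

*Proof.* The part of $\operatorname{supp}\eta$ where $J\ne1$ has area at most $\pi Ag$. This gives $Z\ge1-Cg$ and the first bound in (4.5).

Let $\partial$ be a derivative in $z$ or some $x_j$. Since $\int p^2dy=1$,
$$
\int p\,\partial p\,dy=0,\qquad\int|\partial p|^2dy\le Z^{-1}\int|\partial(\eta J)|^2dy .
$$
Hence $Q_{N+1}(p\Psi)$ has no mixed terms between derivatives of $p$ and of $\Psi$.

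The function $q=|\nabla f|^2+\frac12v_af^2$ is supported in $\overline{B_g}$, and $2\int q\le g+Cg^{3/2}$ by (3.1). We have $|\nabla_jJ|^2\le q(y-x_j)$, which gives the second bound in (4.5). Moreover
$$
|\nabla_yJ|^2+\sum_j\big(|\nabla_jJ|^2+v_a(y-x_j)J^2\big)\le2\sum_jq(y-x_j).
$$
Integrated against $\eta^2$, the right side is at most $g\sum_j\eta^2(x_j)+C\sqrt g$. Finally, $\int\eta|\nabla\eta||\nabla_yJ|\le Cg^{-1}\|\nabla f\|_1\le C\sqrt g$. These estimates give (4.6). ∎

**Corollary 4.4.** *There are $e_0,\delta_1>0$ such that, if $I_{N+1}<e_0$, every $N$-boson state satisfies*
$$
\mathbb P\big(g_2\,\mathcal N(0,2)<\delta_1\big)\le Cg_1(1+K).
$$

*Proof.* In two dimensions $-(1+\kappa)\Delta+V$ has negative spectrum. Choose $\eta$ with
$$
(1+\kappa)\int|\nabla\eta|^2+\int V\eta^2=-3e_0<0,
$$
and put $c_0=e_0/\|\eta\|_\infty^2$. Lemma 4.3 gives $I_{n+1}\ge e_0$ for $0\le n\le c_0/g_1$. Hence $N>c_0/g_1$ and $E(N)\le-e_0c_0/g_1$.

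Take $S$ as in Lemma 4.2 with $r=1$ and $1_{B_1}\le\chi\le1_{B_2}$. Since $Q_N(\Psi)\ge-\|V\|_\infty\langle S\rangle/g_1$, all states satisfy $\langle S\rangle\ge e_0c_0/\|V\|_\infty-Cg_1K$. Lemma 4.2 gives the claim. ∎

## 5. The limiting equation

### 5.1 Limit profiles

We consider sequences $a_n$, $N_n$, $r_n\ge1$ and states $\Psi_n$, usually omitting the index $n$. We assume
$$
g:=g_r\to0,\qquad r^2(K+I_{N+1})\to0,\tag{5.1}
$$
and one of the following.

* **(E)** $\Psi_n$ is supported in $\{|z|+1\le\varrho_nr_n\}$, where $\varrho_n\to\varrho\ge0$. We put $\Omega=\{|x|>\varrho\}$.
* **(W)** $r_n=1$ and $\Psi_n$ is supported in $\{|z|\le C\}$. We put $\Omega=\mathbb R^2$.

Under $\Psi_n^2$, the measure $\nu_n=g\sum_j\delta_{x_j/r}$ is a random Radon measure on $\Omega$. By Lemma 2.2 its laws are tight for the vague topology. A *limit profile* is a measure in the support of a subsequential limit of these laws.

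**Theorem 5.1.** *Every limit profile has the form $u^2dx$ with $0\le u\in H^1_{\rm loc}(\Omega)$. Either $u=0$, or $u>0$ almost everywhere. In case (E), $\Delta u=u^3$ in $\Omega$.*

Fix a limit profile $\nu$. We first show that, along a subsequence, the $\Psi_n$ can be replaced by states satisfying the same assumptions and
$$
\nu_n\to\nu\quad\text{vaguely, uniformly on the support of }\Psi_n.\tag{5.2}
$$

Choose $\chi_i\in C_c^\infty(\Omega)$ whose squares determine vague convergence. Let $0\le f_m\le1$ be smooth, supported in $[-1/m,1/m]$, and equal to $1$ near $0$. Put
$$
F=\prod_{i\le m}f_m\Big(\int\chi_i^2\,d\nu_n-\int\chi_i^2\,d\nu\Big).
$$
For fixed $m$ we have $\liminf_n\|F\Psi_n\|>0$, because $\nu$ is in the support of the limit law. Also $r^2\Gamma(F)\le C_mg$, because $F$ does not depend on $z$. By Lemma 4.1 the normalized states $F\Psi_n$ satisfy (5.1). A diagonal argument gives (5.2).

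For the rest of this section we assume (5.2) and rescale lengths so that $r=1$. This replaces $a$ by $a/r$ and $V$ by $r^2V(r\,\cdot)\le0$. Write
$$
Y=(z,x_2,\dots,x_N),\qquad\psi(x,Y)=\sqrt{gN}\,\Psi(z,x,x_2,\dots,x_N).
$$
Let $\Omega'\Subset\Omega$. By (5.2), $\Omega'$ contains at most $C/g$ bosons on the support of $\Psi$. By Lemma 2.2,
$$
\int_{\Omega'}\!\int\big(\psi^2+|\nabla_x\psi|^2\big)\,dY\,dx\le C.\tag{5.3}
$$
Thus $(\int\psi^2dY)^{1/2}$ is bounded in $H^1_{\rm loc}(\Omega)$, and its square converges vaguely to $\nu$. This proves that $\nu=u^2dx$ with $u\in H^1_{\rm loc}$.

If the sets $A(Y)\subset\Omega'$ have area at most $\alpha^2$, then Hölder's inequality and the embedding $H^1\subset L^4$ give
$$
\int\!\!\int_{A(Y)}\psi^2\,dx\,dY\le C\alpha.\tag{5.4}
$$
Below, $\rho_s$ is a standard radial mollifier of small radius $s$.

### 5.2 The inequality from adding a boson

**Lemma 5.2.** *For $0\le\eta\in C_c^\infty(\Omega)$,*
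$$
\int_{\{u>0\}}\Big|\nabla\eta-\eta\frac{\nabla u}u\Big|^2\le\mathcal A:=\int\big(|\nabla\eta|^2+\eta^2u^2\big).
$$

*Proof.* We may assume $\int\eta^2=1$. Call the added boson $x_0$ and put $\zeta_0=p\Psi$. Let $\zeta_j$ be $\zeta_0$ with $x_0$ and $x_j$ exchanged. Define
$$
\Theta=\Big(\sum_{j=0}^N\zeta_j^2\Big)^{1/2},\qquad D=\nabla_0-\frac{\nabla_0\Theta}\Theta .
$$
We apply (4.1) and use $Q_{N+1}(\Theta)\ge(N+1)E(N+1)$. By symmetry, each of the $N+1$ boson variables contributes equally to the remainder. With (4.6), (5.1) and $V\le0$, we get
$$
\sum_{j=0}^N\|D\zeta_j\|^2\le Q_{N+1}(\zeta_0)-E(N+1)\le\mathcal A+o(1).\tag{5.5}
$$

To eliminate $\Theta$ we use a Wronskian. For a vector field $\xi\in C_c^\infty(\Omega;\mathbb R^2)$ let
$$
\mathcal W=g\sum_{j=1}^N\int\rho_s(x_0-x_j)\,\xi(x_0)\cdot\big(\zeta_j\nabla_0\zeta_0-\zeta_0\nabla_0\zeta_j\big).
$$
It is unchanged if $\nabla_0$ is replaced by $D$. We let $n\to\infty$ first and then $s\to0$.

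*Upper bound.* By (5.5) and Cauchy–Schwarz, the terms $\zeta_0D\zeta_j$ contribute $O_s(\sqrt g)$. The other terms contribute at most $(\mathcal A+o(1))^{1/2}$ times the norm of $g\sum_j\rho_s(x_0-x_j)\xi(x_0)\zeta_j$. The square of this norm is at most
$$
\int|\xi(x_0)|^2\Big(g\sum_{i\ge1}\rho_s(x_0-x_i)\Big)\Big(g\sum_{j\ge1}\rho_s(x_0-x_j)\zeta_j^2\Big).
$$
On the support of any $\zeta_j$, the first bracket equals $\rho_s*u^2(x_0)+o(1)$, by (5.2). By (4.5) the integral therefore tends to $\int|\xi|^2(\rho_s*u^2)(\rho_s*\eta^2)u^2$. Hence
$$
\limsup_{s\to0}\,\limsup_{n\to\infty}|\mathcal W|^2\le\mathcal A\int|\xi|^2\eta^2u^4.\tag{5.6}
$$

*Evaluation.* All $j$ contribute equally to $\mathcal W$. Write $y=x_0$, $x=x_1$ and
$$
\alpha=p(y;x,Y)\,\psi(x,Y),\qquad\beta=p(x;y,Y)\,\psi(y,Y),\qquad k=\rho_s(y-x)\xi(y).
$$
Integration by parts gives
$$
\mathcal W=\int k\cdot(\beta\nabla_y\alpha-\alpha\nabla_y\beta)=-\int\alpha\,\big(\beta\operatorname{div}_yk+2k\cdot\nabla_y\beta\big).
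$$
Restrict $x$ and $y$ to a compact subset of $\Omega$. By (4.5) and (5.3), $\alpha-\eta(y)\psi(x,Y)$ tends to zero in $L^2$. So does $\beta-\eta(x)\psi(y,Y)$, together with its $y$-gradient. Therefore
$$
\mathcal W=\int\big(\rho_s*(\eta\psi)\big)\,\xi\cdot(\psi\nabla\eta-\eta\nabla\psi)\,dy\,dY+o(1).
$$
By (5.3), removing the mollifier costs $O(s)$. Since $\int\psi^2dY\to u^2$ as distributions, (5.6) yields
$$
\Big|\int\eta\,\xi\cdot(u^2\nabla\eta-\eta u\nabla u)\Big|^2\le\mathcal A\int|\xi|^2\eta^2u^4 .
$$
This extends to bounded measurable $\xi$. The lemma follows by duality, since $\nabla\eta=0$ where $\eta=0$. ∎

### 5.3 The inequality from removing a boson

**Lemma 5.3.** *In case (E), for $0\le\eta\in C_c^\infty(\Omega)$,*
$$
\int\big(|\nabla(\eta u)|^2+\eta^2u^4\big)\le\int|\nabla\eta|^2u^2 .
$$

Half of the quartic term comes from the removed boson. The other half comes from the relaxation of its neighbours.

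*Proof.* Put
$$
\phi=\eta(x)\psi(x,Y),\qquad\Xi(Y)=\Big(\int\phi^2dx\Big)^{1/2},\qquad D_j=\nabla_j-\frac{\nabla_j\Xi}\Xi\quad(j\ge2).
$$
Lemma 4.1, with $F_j=\sqrt g\,\eta(x_j)$ and arbitrarily small $\varepsilon$, gives $\limsup K(\phi)\le\int|\nabla\eta|^2u^2$. On the support of $\phi$ we have $V(x-z)=0$. Apply (4.1) to the family $\phi(x,\cdot)$, and use $Q_{N-1}(\Xi)\ge E(N)\|\Xi\|^2$. We obtain
$$
\limsup_n\int\Big(|\nabla_x\phi|^2+\sum_{j\ge2}\big(|D_j\phi|^2+v_a(x-x_j)\phi^2\big)\Big)\le\int|\nabla\eta|^2u^2.\tag{5.7}
$$

Fix $T\ge1$, $0<\varepsilon<1$ and a neighbourhood $\Omega'\Subset\Omega$ of $\operatorname{supp}\eta$. The constants below do not depend on $T$ or $\varepsilon$. Set
$$
b=\varepsilon\sqrt g,\qquad G=\min\{\phi,T\Xi\}.
$$
An index $j\ge2$ with $x_j\in\Omega'$ is *isolated* if no other $x_i$, $i\ge2$, is within distance $2b$ of $x_j$. Otherwise it is *crowded*. Let $B(Y)$ be the union of the discs of radius $b$ around the isolated $x_j$, and let
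$$
W(x,Y)=g\sum_{j\text{ isolated}}U_b(x-x_j).
$$
The discs are disjoint, $|B(Y)|\le C\varepsilon^2$, and $W\le C\varepsilon^{-2}$.

*Two applications of Dyson's lemma.* In the variable $x$, (3.2) gives
$$
\int_{\{x\in B(Y)\}}|\nabla_x\phi|^2+\frac12\sum_j\int v_a(x-x_j)\phi^2\ge\frac12\int WG^2.\tag{5.8}
$$
Next apply (3.2) to $G$ in each variable $x_j$, on the disc $|x_j-x|<b$. Here we use
$$
|\nabla_jG|^2\le(1+\varepsilon)|D_j\phi|^2+2\varepsilon^{-1}T^2|\nabla_j\Xi|^2 .
$$
By symmetry and (5.3),
$$
\pi b^2\sum_j\int_{\{x_j\in\Omega'\}}|\nabla_j\Xi|^2\,dY\le\pi b^2\sum_j\int_{\{x_j\in\Omega'\}}|\nabla_j\phi|^2\le\frac{Cb^2}g=C\varepsilon^2 .
$$
Consequently
$$
(1+\varepsilon)\sum_j\int\Big(|D_j\phi|^2+\frac12v_a(x-x_j)\phi^2\Big)\ge\frac12\int WG^2-CT^2\varepsilon.\tag{5.9}
$$

*The term $\int WG^2$.* Since $\int|\nabla_xG^2|\le C$, replacing $W$ by $\rho_s*W$ costs at most $Cs\varepsilon^{-2}$. Adding the crowded indices to the sum defining $W$ then costs at most
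$$
T^2g\int\#\{j\text{ crowded}\}\,\Xi^2\,dY\le CT^2\varepsilon .
$$
For this bound, use symmetry and (5.4), with $A(Y)$ the set of points of $\Omega'$ within distance $2b$ of another boson.

By (5.2), the full mollified sum converges to $\rho_s*u^2$, uniformly on $\operatorname{supp}\eta$. We bound it below by its minimum with $\sqrt T$. The set $\{x:\phi>T\Xi\}$ has area at most $T^{-2}$, so (5.4) gives $\int(\phi^2-G^2)\le C/T$. Letting $n\to\infty$ and then $s\to0$, we find
$$
\liminf_n\int WG^2\ge\int\eta^2u^2\min\{u^2,\sqrt T\}-C\big(T^{-1/2}+T^2\varepsilon\big).\tag{5.10}
$$

*The remaining kinetic energy.* For a smooth vector field $\xi$, we use $|\nabla_x\phi|^2\ge2\phi\,\xi\cdot\nabla_x\phi-|\xi|^2\phi^2$. With (5.3) and (5.4) this gives
$$
\liminf_n\int_{\{x\notin B(Y)\}}|\nabla_x\phi|^2\ge-\int\big(\operatorname{div}\xi+|\xi|^2\big)\eta^2u^2-C\|\xi\|_\infty\sqrt\varepsilon.\tag{5.11}
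$$
The supremum over $\xi$ of the first term on the right is $\int|\nabla(\eta u)|^2$.

Insert (5.8)–(5.11) into (5.7). Let $\varepsilon\to0$, then $T\to\infty$, and take the supremum over $\xi$. ∎

*Proof of Theorem 5.1.* By Lemma 5.2, $\nabla\ln(u+\varepsilon)$ stays bounded in $L^2_{\rm loc}$ as $\varepsilon\to0$. By Poincaré's inequality, no disc compactly contained in $\Omega$ meets both $\{u=0\}$ and $\{u>0\}$ in positive measure. Since $\Omega$ is connected, the alternative follows.

Consider case (E) with $u>0$ almost everywhere. With $\varphi=\eta^2$, the two lemmas read
$$
\int\Big(\nabla\varphi\cdot\frac{\nabla u}u-\varphi\frac{|\nabla u|^2}{u^2}+\varphi u^2\Big)\ge0,\qquad
\int\big(u\nabla u\cdot\nabla\varphi+\varphi|\nabla u|^2+\varphi u^4\big)\le0 .
$$
Both extend by approximation to all $0\le\varphi\in C_c^\infty(\Omega)$. The second shows that $u^2$ is subharmonic, so $u$ is locally bounded. Both then extend to bounded, compactly supported $0\le\varphi\in H^1$.

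Let $0\le\tau\in C_c^\infty(\Omega)$. Take $\varphi=\tau u$ in the first inequality. Take $\varphi=\tau/(u+\varepsilon)$ in the second, drop the resulting non-negative multiple of $|\nabla u|^2$, and let $\varepsilon\to0$. Together these give $\int(\nabla\tau\cdot\nabla u+\tau u^3)=0$. ∎

## 6. Localization of the impurity

Localizing $z$ directly on a scale $s$ costs an energy of order $\kappa s^{-2}$, which is too much for (5.1). We localize the centre of the surrounding cloud instead.

**Lemma 6.1.** *For each $\delta>0$ there are $D,C$ with the following property. For $\ell\ge1$ and $s\ge D\ell$ there are Lipschitz functions $F_y\ge0$, $y\in\mathbb R^2$, symmetric in the $x_j$, with $\int F_y^2dy=1$ and $F_y=0$ unless $|z-y|\le s$. For every state,*
$$
\int\langle\Gamma(F_y)\rangle\,dy\le\frac C{s^2}\Big(g_\ell(1+\ell^2K)+\mathbb P\big(g_\ell\,\mathcal N(0,\ell)<\delta\big)\Big).\tag{6.1}
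$$

*Proof.* We measure positions in units of $\ell$. Let $\chi$ be smooth with $1_{B_2}\le\chi\le1_{B_3}$, and put $m(y)=g_\ell\sum_j\chi^2(x_j-y)$. For $M\ge12$, let $\mathcal B$ be the event that $m(y)\ge\delta/2$ for some $y$ with $M\le|y-z|\le M+1$.

We first estimate $\mathbb P(\mathcal B)$. Choose a finite $1$-net $(y_i)$ of $\{M\le|y|\le M+1\}$ and a smooth $\tilde\chi$ with $1_{B_4}\le\tilde\chi\le1_{B_5}$. On $\mathcal B$, one of the sums $S_i=g_\ell\sum_j\tilde\chi^2(x_j-z-y_i)$ is at least $\delta/2$. The embedding $H^1\subset L^4$ on an annulus gives
$$
\int_{y_i+B_5}h^2\le\frac CM\int_{\{M/2<|x|<2M\}}\big(M^2|\nabla h|^2+h^2\big).
$$
Lemma 2.2 therefore implies
$$
\langle S_i\rangle\le CM^{-1}\ln M+CMg_\ell\,\ell^2K,
$$
with $C$ independent of $M$. Fix $M$ so that the first term is at most $\delta/4$. Lemma 4.2 gives $\mathbb P(\mathcal B)\le Cg_\ell(1+\ell^2K)$.

Now choose a smooth $0\le\tau\le1$ with $\tau=0$ on $[0,\delta/2]$ and $\tau=1$ on $[\delta,\infty)$. Choose a smooth $\beta$ with $1_{B_M}\le\beta\le1_{B_{M+1}}$. Define the centre $X$ by
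$$
w(y)=\tau(m(y))\,\beta(y-z),\qquad X=z+\frac{\int(y-z)\,w(y)\,dy}{\max\{1,\int w\}}.
$$
We have $\sum_j|\nabla_j\tau(m(y))|^2\le Cg_\ell$. It follows that
$$
|X-z|\le M+1,\qquad|\nabla_zX|\le C,\qquad\sum_j|\nabla_jX|^2\le Cg_\ell .
$$

Suppose that $\mathcal B$ fails and that at least $\delta/g_\ell$ bosons lie in $z+B_1$. Then $w=1$ on $z+B_1$, so $X=\int yw/\int w$. Moreover $\tau(m(y))=0$ wherever $\nabla\beta(y-z)\ne0$. Hence $\nabla_zX=0$ at such configurations. Thus $\langle\Gamma(X)\rangle$ is bounded by a constant times the bracket in (6.1).

Returning to the original units, take $D=2(M+1)$ and $F_y=s^{-1}\vartheta((X-y)/s)$, where $0\le\vartheta\in C_c^\infty(B_{1/2})$ and $\int\vartheta^2=1$. ∎

Combine the lemma for $\ell=2$ with Corollary 4.4. There is $s_0\ge1$ such that
$$
\int\langle\Gamma(F_y)\rangle\,dy\le Cs^{-2}g_1(1+K)\qquad\text{if } s\ge s_0\text{ and }I_{N+1}<e_0.\tag{6.2}
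$$
We use this by averaging over $y$, as in the sliding method [1, 3]. By (4.2), some normalized $F_y\Psi$ has energy exceeding that of $\Psi$ by at most the right side of (6.2). After a translation it is supported in $\{|z|\le s\}$. We call this *localizing $\Psi$ at scale $s$*. It preserves support in any translation invariant set.

## 7. Estimating the density

Let $\Lambda\geq 7$ and $\delta_0$ be the constants of Lemma A.1, and put $L_k=4s_0\Lambda^k$ for $k\ge0$. Given $\delta,\theta>0$, define
$$
\mathcal D_r=\{g_r\,\mathcal N(4r,7r)\le\delta\}.
$$
For given $a$ and $N$, we call the scale $r$ *occupied* if every state supported in $\mathcal D_r$ has $K\ge\theta r^{-2}$.

**Lemma 7.1.** *If $I_{N+1}<e_0$ and $r\ge L_0$ is occupied, then every state satisfies*
$$
\theta\,\mathbb P\big(g_r\,\mathcal N(2r,9r)\le\delta/2\big)\le2r^2K+C_\delta\,g_1(1+K),
$$
*with $C_\delta$ independent of $\theta$.*

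*Proof.* Take $F_y$ as in (6.2) with $s=r/4$. Let $0\le\chi\le1$ be smooth, supported in $\{3<|x|<8\}$, and equal to $1$ on $\{\frac72\le|x|\le\frac{15}2\}$. Let $0\le f\le1$ be Lipschitz, with $f=1$ on $[0,\delta/2]$ and $f=0$ on $[\delta,\infty)$. Put
$$
G_y=F_y\,f\Big(g_r\sum_j\chi^2\big((x_j-y)/r\big)\Big).
$$
Each $G_y\Psi$ is supported in $\mathcal D_r$, and $\int G_y^2dy=1$ on the event in the statement. The left side is thus at most $r^2\int K(G_y\Psi)\,dy$. The second factor of $G_y$ is independent of $z$ and has $\Gamma\le C_\delta g_rr^{-2}$. Apply Lemma 4.1 with $\varepsilon=\frac12$, and then (6.2). ∎

**Lemma 7.2 (Induction over scales).** *There are $\delta,\theta,a_0>0$ such that for $a\le a_0$ and all $N$, the scale $L_k$ is occupied whenever $L_k^2I_{N+1}\le\theta$. For such $k$, all states satisfy*
$$
g_{L_k}\langle\mathcal N(2L_k,9L_k)\rangle\ge\delta/4-CL_k^2K.\tag{7.1}
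$$

*Proof.* *The first scale.* We claim that, for sufficiently small $\delta$, the conditions $g_1\le\delta$ and $I_{N+1}\le\delta$ force every state supported in $\mathcal D_{L_0}$ to have $K\ge\delta$.

Otherwise there are counterexamples with $\delta_n\to0$. Localizing them at scale $s_0$ gives a sequence satisfying (5.1) and (W). Every limit profile vanishes on $\{5L_0<|x|<6L_0\}$, so it is zero by Theorem 5.1. By Corollary 4.4, however, it has mass at least $\delta_1$ in $\overline{B_{s_0+2}}$. This proves the claim. We fix such a $\delta<\min\{1,\delta_0,e_0\}$.

*The induction step.* We claim that, for sufficiently small $\theta$, the following holds. If $g_1\le\theta^2$, $r\ge L_0$, $r^2I_{N+1}\le\theta$ and $r$ is occupied, then $\Lambda r$ is occupied.

Otherwise there are counterexamples with $\theta_n\to0$, and states supported in $\mathcal D_{\Lambda r}$ with $r^2K<\theta_n\Lambda^{-2}$. After localizing at scale $r/4$, they satisfy
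$$
r^2K\le\theta_n\Lambda^{-2}+C\theta_n^2,
$$
as well as (5.1) and (E) with $\varrho=\frac12$. By Theorem 5.1, every limit profile $u^2dx$ satisfies $\Delta u=u^3$ in $\{|x|>\frac12\}$. Since $g_r/g_{\Lambda r}\to1$, it has mass at most $\delta$ in $\{5\Lambda<|x|<6\Lambda\}$. By Lemma A.1(a), it has mass at most $\delta/4$ in $\{1\le|x|\le10\}$. Hence
$$
\mathbb P\big(g_r\,\mathcal N(2r,9r)\le\delta/2\big)\to1 .
$$
But Lemma 7.1 bounds this probability by $2\Lambda^{-2}+C\theta_n$. This contradiction proves the claim.

Fix such a $\theta\le\delta$ with $C_\delta\theta\le\frac12$, and choose $a_0$ so that $g_1\le\theta^2$ for $a\le a_0$. The first assertion follows by induction on $k$. The probability in Lemma 7.1 is then at most $\frac12+CL_k^2K$, which gives (7.1). ∎

*Proof of Theorem 2.1.* Now $a$ is fixed, so the error in (6.2) is no longer $o(s^{-2})$. We improve it using the bosons at intermediate scales.

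Let $\ell=\sqrt r$. Let $S$ be as in Lemma 4.2 at scale $\ell$, with $1_{B_{1/2}}\le\chi\le1_{B_1}$. For large $n$, (7.1) holds for all $k$ with $9L_k\le\ell/2$, and the corresponding annuli are disjoint. Summing, we get
$$
\langle S\rangle\ge c\ln\ell-C\ell^2K
$$
for all $N$-boson states. Since $S\ge0$, this implies $\langle S\rangle\ge2-C\ell^2K/\ln\ell$. By Lemma 4.2, the states $\Psi_n$ satisfy
$$
\mathbb P\big(g_\ell\,\mathcal N(0,\ell)<1\big)\le C/\ln\ell .
$$
Apply Lemma 6.1 with threshold $1$ and $s=r(\ln r)^{-1/4}$. By (4.2),
$$
r^2\int K(F_y\Psi_n)\,dy\to0.\tag{7.2}
$$

We first prove convergence in probability in (2.1). Suppose that, along a subsequence, the difference exceeds $\varepsilon$ in absolute value with probability at least $\varepsilon$. With respect to the weight $\|F_y\Psi_n\|^2dy$, a fraction at least $\varepsilon/2$ of the normalized states $F_y\Psi_n$ give this event probability at least $\varepsilon/2$. By (7.2) we can choose one of them with $r^2K\to0$. After translation, these states satisfy (5.1) and (E) with $\varrho=0$.

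Let $u^2dx$ be a limit profile of this sequence. Then $\Delta u=u^3$ in $\mathbb R^2\setminus\{0\}$. Take states satisfying (5.2) for this profile. Along a further subsequence, the sets $\{L_k/r_n:k\ge0\}$ converge locally in $(0,\infty)$ to $\{\sigma\Lambda^k:k\in\mathbb Z\}$ for some $\sigma>0$. For each $t$ in this set,
$$
\int_{\{3t\le|x|\le8t\}}u^2\ge\delta .
$$
Otherwise those states would be supported in $\mathcal D_{L_k}$, with $L_k/r_n\to t$ and $L_k^2(K+I_{N+1})\to0$, contrary to Lemma 7.2.

Lemma A.1(b) gives $u=1/|x|$. Thus $\nu_n\to|x|^{-2}dx$ in probability. Since $z/r\to0$ on the supports, this contradicts the choice of the states.

It remains to prove uniform integrability. Dominate $|\varphi|$ by $\chi^2$ with $\chi\in C_c^\infty(\mathbb R^2\setminus\{0\})$, and let $S$ be the corresponding sum at scale $r$. It converges in probability to a number $s_*$. Take $f$ as in Lemma 4.2, equal to $0$ below $s_*+1$ and to $1$ above $s_*+2$. Lemma 2.2, applied to $f(S)\Psi_n$, and (4.4) give
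$$
\langle Sf(S)^2\rangle\le C\|f(S)\Psi_n\|^2+Cg_r\,r^2K(f(S)\Psi_n)\to0 .
$$
This proves (2.1). ∎

## Appendix A. The equation $\Delta u=u^3$

The following facts rest on the Keller–Osserman bound [8, 16]. See [18] for the general theory of singular solutions.

**Lemma A.1.** *There are $\Lambda\ge7$ and $\delta_0>0$ such that the following hold for non-negative solutions of $\Delta u=u^3$.*

*(a) If $u$ is a solution in $\{|x|>\frac12\}$ and $0<\delta\le\delta_0$, then*
$$
\int_{\{5\Lambda<|x|<6\Lambda\}}u^2\le\delta\quad\Longrightarrow\quad\int_{\{1<|x|<10\}}u^2\le\frac\delta4 .
$$

*(b) Let $u$ be a solution in $\mathbb R^2\setminus\{0\}$. Suppose that, for some $\sigma,\delta>0$, we have $\int_{\{3t\le|x|\le8t\}}u^2\ge\delta$ for all $t=\sigma\Lambda^k$, $k\in\mathbb Z$. Then $u=1/|x|$.*

*Proof.* The function $\sqrt8\,s/(s^2-|x|^2)$ is a supersolution in $B_s$ which blows up at the boundary. By comparison, $u(x)$ is at most $\sqrt8$ divided by the distance from $x$ to the boundary of the domain.

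(a) We have $u^2\le72/|x|^2$ for $|x|\ge\frac34$. Harnack's inequality gives $\sup u\le C_H\inf u$ on each annulus $\{s\le|x|\le10s\}$, $s\ge1$, with a universal $C_H\ge1$. We may use the same constant for non-negative harmonic functions in $\{|x|>\frac34\}$. Put $\Lambda=7C_H^2$.

Suppose that the implication fails for solutions $u_n$ with $\delta_n\to0$. By Harnack's inequality, a subsequence of $u_n/\sqrt{\delta_n}$ converges locally uniformly in $\{|x|>\frac34\}$ to a harmonic function $h\ge0$. The mean of $h$ over $|x|=s$ is $\alpha+\beta\ln s$, and $\beta\ge0$ by positivity. Thus
$$
\sup_{1\le|x|\le10}h\le C_H^2\inf_{5\Lambda\le|x|\le6\Lambda}h .
$$
Comparing the areas of the two annuli, we obtain
$$
\frac14\le\int_{\{1<|x|<10\}}h^2\le\frac{9C_H^4}{\Lambda^2}\int_{\{5\Lambda<|x|<6\Lambda\}}h^2\le\frac9{49},
$$
a contradiction.

(b) The function $w=|x|u$ is at most $\sqrt8$. By the hypothesis and Harnack's inequality, $\inf w>0$. In the coordinates $x=e^{\tau+i\omega}$ it satisfies
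$$
w_{\tau\tau}-2w_\tau+w_{\omega\omega}=w^3-w .
$$
Translate in $\tau$ along a maximizing sequence and pass to a limit by elliptic estimates. The limit solves the same equation and attains the maximum $\sup w$, so $\sup w\le1$. Along a minimizing sequence we obtain $(\inf w)^3\ge\inf w$, so $\inf w\ge1$. Hence $w=1$. ∎

## References

[1] B. Brietzke, S. Fournais and J. P. Solovej, *A simple 2nd order lower bound to the energy of dilute Bose gases*, Commun. Math. Phys. 376 (2020), 323–351.

[2] K. Chen, N. V. Prokof'ev and B. V. Svistunov, *Trapping collapse: Infinite number of repulsive bosons trapped by a generic short-range potential*, Phys. Rev. A 98 (2018), 041602.

[3] J. G. Conlon, E. H. Lieb and H.-T. Yau, *The $N^{7/5}$ law for charged bosons*, Commun. Math. Phys. 116 (1988), 417–448.

[4] F. J. Dyson, *Ground-state energy of a hard-sphere gas*, Phys. Rev. 106 (1957), 20–26.

[5] R. L. Frank and R. Seiringer, *Large particle number asymptotics for point-interacting bosons in the plane*, arXiv:2611.06669.

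[6] G. Guijarro, G. E. Astrakharchik, J. Boronat, B. Bazak and D. S. Petrov, *Few-body bound states of two-dimensional bosons*, arXiv:1911.01701.

[7] H.-W. Hammer and D. T. Son, *Universal properties of two-dimensional boson droplets*, Phys. Rev. Lett. 93 (2004), 250408.

[8] J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.

[9] E. B. Kolomeisky, J. P. Straley and R. M. Kalas, *Ground-state properties of artificial bosonic atoms, Bose interaction blockade and the single-atom pipette*, arXiv:cond-mat/0307771.

[10] M. Lewin, *Geometric methods for nonlinear many-body quantum systems*, J. Funct. Anal. 260 (2011), 3535–3595.

[11] E. H. Lieb, *Bound on the maximum negative ionization of atoms and molecules*, Phys. Rev. A 29 (1984), 3018–3028.

[12] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.

[13] E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, *The Mathematics of the Bose Gas and its Condensation*, Birkhäuser, 2005.

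[14] E. H. Lieb, R. Seiringer and J. Yngvason, *A rigorous derivation of the Gross–Pitaevskii energy functional for a two-dimensional Bose gas*, Commun. Math. Phys. 224 (2001), 17–31.

[15] E. H. Lieb and J. Yngvason, *The ground state energy of a dilute two-dimensional Bose gas*, J. Stat. Phys. 103 (2001), 509–526.

[16] R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.

[17] L. A. Peña Ardila, G. E. Astrakharchik and S. Giorgini, *Strong coupling Bose polarons in a two-dimensional gas*, arXiv:1907.01533.

[18] L. Véron, *Singular solutions of some nonlinear elliptic equations*, Nonlinear Anal. 5 (1981), 225–242.
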